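\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Nefe}{\Nef^{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The cone conjecture for log Calabi-Yau surfaces]{A short proof of the cone conjecture for log Calabi-Yau surfaces}
\author{Claude}
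\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,D)$ be a log Calabi-Yau surface with singular boundary. J.~Li proved that the nef effective cone of $Y$ has a rational polyhedral fundamental domain (1) for the automorphism group, if the mixed Hodge structure of $Y\setminus D$ is split; and (2) for the monodromy group, if $(Y,D)$ is very general. We prove both statements by one short argument. Every nef line bundle is a nonnegative combination of $D$ and a basis of curves attached to a contraction of $Y$ to a Hirzebruch surface, and the adjunction formula bounds the intersection numbers of these curves. The argument also recovers the cone theorem of Lazi\'c, Stenger and Xie for generic Sakai surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The nef cone of a smooth complex projective variety consists of the divisor classes that have nonnegative degree on every curve. For a Fano variety it is cut out by finitely many rational inequalities, while for a Calabi-Yau variety infinitely many may be needed. Morrison's cone conjecture \cite{M93} predicts that finiteness returns once automorphisms are taken into account. Sterk \cite{S85} proved this finiteness for K3 surfaces, and Totaro \cite{T10} proved it for all klt Calabi-Yau pairs of dimension two.

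This paper concerns pairs that are not klt. A \emph{log Calabi-Yau surface} $(Y,D)$ consists of a smooth projective surface $Y$ and a reduced normal crossing divisor $D\in|-K_Y|$, which for us is always singular. Each deformation type contains exactly one pair $(Y_e,D_e)$ for which $H_2(Y_e\setminus D_e)$ has split mixed Hodge structure \cite{GHK15}. We give a new proof of the following theorem of Jennifer Li (see Theorems \ref{thm:gen} and \ref{thm:split}).

\begin{theorem}[\cite{Li25}, Theorem 1.1]
\label{thm:main}
In every deformation type of log Calabi-Yau surfaces with singular boundary, each of the following actions has a rational polyhedral fundamental domain:
\begin{enumerate}
\item the action of $\Aut(Y_e,D_e)/K$ on $\Nefe(Y_e)$, where $K$ consists of the automorphisms that are trivial on $H^2(Y_e,\ZZ)$;
\item the action of the monodromy group $\Adm$ on $\Nefe(Y_{gen})$, where $(Y_{gen},D_{gen})$ is very general.
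\end{enumerate}
\end{theorem}

To our knowledge, Li's is the only earlier proof of the full statement. For (2), it combines a decomposition of effective divisors due to Engel and Friedman (\cite{EF16}, Proposition 1.5), extended to real coefficients by means of the Siegel property, with Friedman's theorem that collections of disjoint interior $(-1)$-curves fall into finitely many $\Adm$-orbits (\cite{F15}, Corollary 9.10). Looijenga's reduction theory \cite{L14} then gives a fundamental domain. Boundaries with one or two components need a separate computation of the cone of curves, and (1) is deduced from (2) through the Weyl group. More recently, Lazi\'c, Stenger and Xie \cite{LSX26} used affine root systems to prove an analogue of (2) for generic Sakai surfaces, which have Picard rank ten.

We keep Li's plan of covering the nef effective cone by cones spanned by the boundary and a few more curves, but we choose different curves. A birational morphism from $Y$ to a Hirzebruch surface gives a basis of $\Pic(Y)$ made of smooth rational curves, which we call a \emph{frame}. The proof rests on three observations.
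\begin{enumerate}
\item[(a)] By Mori's cone theorem, every nef line bundle is a nonnegative combination of $D$ and the curves of some frame.
\item[(b)] By the adjunction formula, the intersection numbers of these curves with each other and with the components of $D$ are bounded.
\item[(c)] By Riemann-Roch, if two frames have the same intersection numbers, then the isometry taking one to the other preserves the nef cone.
\end{enumerate}
These apply equally to $Y_e$ and $Y_{gen}$, and to boundaries of every length. We assume none of the results in the previous paragraph; in particular, we prove the convex geometry that we need. The theory of log Calabi-Yau surfaces enters only to translate the hypotheses and to identify the group: it is the monodromy group for $Y_{gen}$, and by the Torelli theorem it is $\Aut(Y_e,D_e)/K$ for $Y_e$.

Several of the ingredients have precedents. Step (a) is the classical adjunction process for rational surfaces (see, e.g., \cite{HS13}). Bases attached to blowdowns go back to the exceptional configurations of Looijenga \cite{L81}, and Rains \cite{R13} studies them for blowdowns to Hirzebruch surfaces. Toric models of the same combinatorial type are matched by an isometry in \cite{GHK15}, Corollary 2.10. Riemann-Roch is used as in (c) in \cite{GHK15}, Lemma 2.13 and \S3, and in \cite{F13}, \S2. The simplification comes from (b): once the covering cones contain a basis of curves, finiteness of orbits can be read off from intersection numbers.

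Section \ref{Background} fixes the definitions, and Sections \ref{Tools} and \ref{Proof} prove Theorem \ref{thm:main}. Section \ref{Examples} records two further classes of surfaces to which the proof applies.

\section{BACKGROUND}
\label{Background}

Let $Y$ be a smooth projective rational surface over $\mathbb{C}$. Then $\Pic(Y)=H^2(Y,\ZZ)$ is a lattice of rank $\rho$ and signature $(1,\rho-1)$. An \emph{isometry} is an automorphism of this lattice that preserves the intersection form. Curves are reduced and irreducible, and we use the same symbol for a divisor and its class.

Inside $\Pic(Y)\otimes\RR$, we write $\Eff(Y)$ for the convex cone spanned by the curves and $\Nef(Y)$ for its dual. The \emph{nef effective cone} is $\Nefe(Y)=\Nef(Y)\cap\Eff(Y)$. Its interior is the ample cone.

\begin{definition}
A cone is \emph{rational polyhedral} if it is spanned by finitely many elements of $\Pic(Y)$. Suppose that a group $\Gamma$ acts linearly on a convex cone $X$. A closed cone $\sigma\subset X$ is a \emph{fundamental domain} if $\Gamma\cdot\sigma=X$ and, for each $g\neq 1$, the set $\sigma\cap g\sigma$ has empty interior in the linear span of $X$.
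\end{definition}

For a finite set $S$ of curves, put
\begin{equation}
\label{eq:PS}
P(S)=\langle S\rangle_{\RR_{\geq 0}}\cap\Nef(Y)=\{x\in\langle S\rangle_{\RR_{\geq0}}\mid x\cdot C\geq 0\text{ for all }C\in S\}.
\end{equation}
The second equality holds because distinct curves have nonnegative intersection. Thus, as in \cite{Li25}, \S3, each $P(S)$ is rational polyhedral. By definition, $\Nefe(Y)$ is the union of the cones $P(S)$.

Now let $(Y,D)$ be a log Calabi-Yau surface. Since $D$ is singular, $Y$ is rational, and $D=D_1+\dots+D_n$ is a nodal rational curve or a cycle of smooth rational curves. Elements of $\Aut(Y,D)$ are required to preserve each $D_i$ and the orientation of the cycle. We write $D^{\perp}\subset\Pic(Y)$ for the classes orthogonal to every $D_i$.

\begin{definition}
The pair $(Y,D)$ is \emph{generic} if no smooth rational curve of self-intersection $-2$ is disjoint from $D$. Its \emph{period point} is the homomorphism
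\[
\phi\colon D^{\perp}\to\Pic^0(D)\simeq\mathbb{C}^*,\qquad L\mapsto L|_D,
\]
and we call the pair \emph{split} if $\phi$ is trivial.
\end{definition}

A very general pair is generic (\cite{GHK15}, \S6). The period point is the extension class of the mixed Hodge structure on $H_2(Y\setminus D)$ (\cite{F15}, Proposition 3.12), so $(Y_e,D_e)$ is split in the above sense.

\begin{definition}
Let $\Gamma(Y,D)$ be the group of isometries that fix every $D_i$ and preserve $\Nef(Y)$. The \emph{admissible group} is $\Adm=\Gamma(Y_{gen},D_{gen})$.
\end{definition}

This is the definition of $\Adm$ used in \cite{Li25}. It agrees with the monodromy group by \cite{GHK15}, Theorem 5.15.

\section{TOOLS}
\label{Tools}

Besides the elementary theory of surfaces, we quote three results. The last of them is needed only for part (1) of Theorem \ref{thm:main}.

\begin{theorem}[Mori's cone theorem; \cite{KM98}, Theorems 1.24 and 1.28]
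\label{thm:cone}
On a smooth projective surface $Y$ of Picard rank at least three, every element of $\overline{\Eff}(Y)$ is the sum of a class $z\in\overline{\Eff}(Y)$ with $K_Y\cdot z\geq0$ and a nonnegative combination of $(-1)$-curves.
\end{theorem}

\begin{lemma}[Dickson \cite{D13}]
\label{lem:Dickson}
Every set $T\subset\ZZ_{\geq0}^k$ has a finite subset $T_0$ such that each element of $T$ is coordinatewise greater than or equal to some element of $T_0$. (Equivalently, monomial ideals are finitely generated.)
\end{lemma}

\begin{theorem}[Torelli; \cite{GHK15}, Theorem 1.8 and Remark 1.9]
\label{thm:Torelli}
Let $(Y,D)$ be a log Calabi-Yau surface. Every $g\in\Gamma(Y,D)$ with $\phi\circ g=\phi$ is induced by an element of $\Aut(Y,D)$.
\end{theorem}

We now prove observations (a), (b) and (c).

\begin{lemma}
\label{lem:adjunction}
Let $Y$ be a smooth projective rational surface with $\rho\geq2$, and let $L\in\Pic(Y)$ be nef. Then there is a birational morphism $f\colon Y\to\FF_m$ to a Hirzebruch surface such that
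\[
L=-tK_Y+f^*M+E,
\]
where $t\geq 0$, the divisor $M$ is nef, and $E$ is effective and $f$-exceptional.
\end{lemma}

\begin{proof}
We use induction on $\rho$. If $\rho=2$, then $Y=\FF_m$ and we take $M=L$. If $\rho\geq3$, then $Y$ contains $(-1)$-curves. Choose one, $E_0$, that minimizes the nonnegative integer $s=L\cdot E_0$, and let $\pi\colon Y\to Y_1$ be its contraction.

The class $L+sK_Y$ is nonnegative on every $(-1)$-curve, and on every $z\in\overline{\Eff}(Y)$ with $K_Y\cdot z\geq0$. It is therefore nef, by Theorem \ref{thm:cone}. It has degree zero on $E_0$, so it equals $\pi^*L_1$ for some nef $L_1\in\Pic(Y_1)$. By induction, $L_1=-t_1K_{Y_1}+f_1^*M+E_1$. Since $\pi^*K_{Y_1}=K_Y-E_0$, we obtain
\[
L=-(s+t_1)K_Y+(f_1\circ\pi)^*M+(\pi^*E_1+t_1E_0).\qedhere
\]
\end{proof}

\begin{definition}
Let $(Y,D)$ be a log Calabi-Yau surface and $f\colon Y\to\FF_m$ a birational morphism. On $\FF_m$, choose a fiber $F$ and a section $B$ with $B^2=-m$. The strict transforms of $B$ and $F$, followed by the $\rho-2$ curves contracted by $f$ in any order, form a \emph{frame} $\cB=(C_1,\dots,C_\rho)$. Some of the $C_j$ may be components of $D$. The \emph{type} of $\cB$ is the pair of matrices $(C_j\cdot C_k)$ and $(C_j\cdot D_i)$. We set
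\[
\Pi(\cB)=P(\{D_1,\dots,D_n,C_1,\dots,C_\rho\}).
\]
\end{definition}

The $\rho$ curves of a frame generate $\Pic(Y)$, so they form a $\ZZ$-basis. A nef divisor $M$ on $\FF_m$ is a nonnegative combination of $B$ and $F$, so $f^*M$ is a nonnegative combination of the $C_j$. As $-K_Y=D$, Lemma \ref{lem:adjunction} shows that, for $\rho\geq 2$,
\begin{equation}
\label{eq:cover}
\Nef(Y)\cap\Pic(Y)\subset\bigcup_{\cB}\Pi(\cB).
\end{equation}

\begin{lemma}
\label{lem:finite}
The frames of $(Y,D)$ have only finitely many types.
\end{lemma}

\begin{proof}
The $C_j$ are smooth rational curves with $C_j^2\leq0$, and $C_j\cdot C_k\in\{0,1\}$ for $j\neq k$. Indeed, this holds for $B$ and $F$, and it persists when we blow up a point and add the exceptional curve to the list.

If $C_j$ is a component of $D$, then $C_j^2$ and the numbers $C_j\cdot D_i$ are entries of the fixed intersection matrix of $D$. Otherwise $C_j\cdot D_i\geq0$ for all $i$, and the adjunction formula gives
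\[
0\leq C_j\cdot D=C_j^2+2\leq 2.
\]
Hence $-2\leq C_j^2\leq0$ and $0\leq C_j\cdot D_i\leq2$.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Suppose that $(Y,D)$ is generic or split, and let $\cB=(C_j)$ and $\cB'=(C'_j)$ be frames of the same type. Then the linear map $g$ with $gC_j=C'_j$ preserves $\Eff(Y)$, belongs to $\Gamma(Y,D)$, and carries $\Pi(\cB)$ onto $\Pi(\cB')$.
\end{lemma}

\begin{proof}
The two bases have the same intersection matrix, so $g$ is an isometry. We have $gD_i\cdot C'_j=D_i\cdot C_j=D_i\cdot C'_j$ for all $j$, so $gD_i=D_i$. It now suffices to show that $A=gC$ is effective for every curve $C$. For then, by symmetry, $g$ preserves $\Eff(Y)$, hence also its dual $\Nef(Y)$, and all the assertions follow. We may assume that $C$ is not one of the $C_j$ or the $D_i$.

Let $f\colon Y\to\FF_m$ be the morphism defining $\cB$, and let $H$ be the pullback of an ample divisor. Then $gH$ is a nonnegative combination of the $C'_j$, and $gH\cdot C'_j=H\cdot C_j\geq0$. So $gH$ is nef by \eqref{eq:PS}. Since $f$ does not contract $C$, we have $A\cdot gH=C\cdot H>0$. Therefore $h^0(-A)=0$, and so $h^2(A)=h^0(-A-D)=0$. By Riemann-Roch and adjunction,
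\[
h^0(A)-h^1(A)=1+\tfrac12(A^2+A\cdot D)=1+\tfrac12(C^2+C\cdot D)=p_a(C)+C\cdot D.
\]
Both terms on the right are nonnegative, so we are done unless both vanish.

In that case $C$ is a smooth rational $(-2)$-curve disjoint from $D$. The pair is then not generic, so it is split. As $A\in D^{\perp}$, the restriction of $\cO_Y(A)$ to $D$ is trivial, and there is an exact sequence
\[
0\longrightarrow\cO_Y(K_Y-A)\longrightarrow\cO_Y(-A)\longrightarrow\cO_D\longrightarrow0.
\]
Since $h^0(-A)=0$, the nonzero space $H^0(\cO_D)$ injects into $H^1(K_Y-A)$. By Serre duality, $h^0(A)=h^1(A)=h^1(K_Y-A)\geq1$.
\end{proof}

The last tool turns a covering into a fundamental domain. It is essentially due to Looijenga (\cite{L14}, Proposition-Definition 4.1 and Application 4.14; see also \cite{LZ26}, Proposition 2.2 and Theorem 2.4). We give a direct proof from Dickson's lemma, which Z.~Li and Zheng also use in a related construction (\cite{LZ26}, \S3).

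\begin{proposition}
\label{prop:Dirichlet}
Let $\Gamma$ be a group of isometries preserving $\Nefe(Y)$. Suppose that $\Pi\subset\Nefe(Y)$ is a rational polyhedral cone with $\Nef(Y)\cap\Pic(Y)\subset\Gamma\cdot\Pi$. Then some ample $h\in\Pic(Y)$ has trivial stabilizer in $\Gamma$, and for any such $h$ the cone
\[
\sigma=\{x\in\Nefe(Y)\mid gx\cdot h\geq x\cdot h\text{ for all }g\in\Gamma\}
\]
is a rational polyhedral fundamental domain for $\Gamma$ on $\Nefe(Y)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the class $h$.} Let $a\in\Pic(Y)$ be ample and let $g\in\Gamma$. The class $a-ga$ is orthogonal to the ample class $a+ga$. By the Hodge index theorem it is zero or has negative square, so
\begin{equation}
\label{eq:Hodge}
ga\cdot a\geq a^2+1\quad\text{unless } ga=a.
\end{equation}
Let $b\in\Pic(Y)$ also be ample, and put $N=a\cdot b$. If $ga\neq a$, then $g(Na+b)\cdot a>N(a^2+1)=(Na+b)\cdot a$. So an element that fixes $Na+b$ fixes $a$, and hence also $b$. Combining in this way finitely many ample classes that span $\Pic(Y)\otimes\RR$, we obtain $h$.

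\textbf{Step 2: the translates of $\sigma$ do not overlap.} The convex cone $\sigma$ consists of the points at which $x\mapsto x\cdot h$ is minimal on the orbit, and it contains $h$ by \eqref{eq:Hodge}. Let $x\in\sigma$, $\epsilon>0$ and $g\neq1$. Then \eqref{eq:Hodge} gives $g(x+\epsilon h)\cdot h>(x+\epsilon h)\cdot h$, and so
\begin{equation}
\label{eq:strict}
g(x+\epsilon h)\notin\sigma .
\end{equation}
Every interior point of $\sigma$ has the form $x+\epsilon h$. Hence $\sigma\cap g^{-1}\sigma$ has empty interior.

\textbf{Step 3: for each rational polyhedral cone $P\subset\Nefe(Y)$, there is a rational polyhedral cone $P'\subset\sigma$ with $P\subset\Gamma\cdot P'$.} Let $v_1,\dots,v_k\in\Pic(Y)$ span $P$, and apply Lemma \ref{lem:Dickson} to the vectors $(gv_1\cdot h,\dots,gv_k\cdot h)\in\ZZ_{\geq0}^k$ for $g\in\Gamma$. We find $g_1,\dots,g_r\in\Gamma$ such that, for every $x\in P$, the minimum of $gx\cdot h$ over $\Gamma$ is attained at some $g_j$. The rational polyhedral cones
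\[
P_j=\{x\in P\mid g_jx\cdot h\leq g_lx\cdot h\text{ for }l=1,\dots,r\}
\]
cover $P$, and $g_jP_j\subset\sigma$. Take $P'=g_1P_1+\dots+g_rP_r$.

\textbf{Step 4: conclusion.} Let $\Pi'\subset\sigma$ be obtained from $\Pi$ by Step 3. Suppose that $x\in\sigma$ and that $x+\epsilon h\in\Gamma\cdot\Pi'$ for all rational $\epsilon>0$. Then $x+\epsilon h\in\Pi'$ by \eqref{eq:strict}, and so $x\in\Pi'$, because $\Pi'$ is closed.

By hypothesis, this applies to every rational point $x$ of $\sigma$. Hence $\Pi'$ contains all the cones $P'$ of Step 3. Since $\Nefe(Y)$ is a union of rational polyhedral cones, it follows that $\Gamma\cdot\Pi'=\Nefe(Y)$. The previous paragraph now applies to every $x\in\sigma$, so $\sigma=\Pi'$. Together with Step 2, this proves the proposition.
\end{proof}

\section{PROOF OF THE CONJECTURE}
\label{Proof}

\begin{proposition}
\label{prop:both}
If $(Y,D)$ is generic or split, then $\Gamma(Y,D)$ acts on $\Nefe(Y)$ with a rational polyhedral fundamental domain.
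\end{proposition}

\begin{proof}
If $Y=\mathbb{P}^2$, then the cone is a ray and the group is trivial. So let $\rho\geq2$. By \eqref{eq:PS} and \eqref{eq:cover}, the cone $\Nefe(Y)$ is spanned by $\Nef(Y)\cap\Pic(Y)$, and therefore $\Gamma(Y,D)$ preserves it. By Lemma \ref{lem:finite}, there are frames $\cB_1,\dots,\cB_r$ representing all types. Put
\[
\Pi=\Pi(\cB_1)+\dots+\Pi(\cB_r),
\]
a rational polyhedral subcone of $\Nefe(Y)$. By Lemma \ref{lem:rigid}, the set $\Gamma(Y,D)\cdot\Pi$ contains $\Pi(\cB)$ for every frame $\cB$. By \eqref{eq:cover} it contains $\Nef(Y)\cap\Pic(Y)$, so Proposition \ref{prop:Dirichlet} applies.
\end{proof}

\begin{theorem}
\label{thm:gen}
There is a rational polyhedral fundamental domain for $\Adm$ on $\Nefe(Y_{gen})$.
\end{theorem}

\begin{proof}
This is the generic case of Proposition \ref{prop:both}.
\end{proof}

\begin{theorem}
\label{thm:split}
There is a rational polyhedral fundamental domain for $\Aut(Y_e,D_e)/K$ on $\Nefe(Y_e)$.
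\end{theorem}

\begin{proof}
The action on $\Pic(Y_e)$ embeds $\Aut(Y_e,D_e)/K$ in $\Gamma(Y_e,D_e)$. Since $\phi$ is trivial, Theorem \ref{thm:Torelli} shows that the two groups are equal. Now apply the split case of Proposition \ref{prop:both}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. When the matrix $(D_i\cdot D_j)$ is negative definite, Li also treats the surface $Y'_{gen}$ obtained by contracting the boundary to a cusp. Its nef effective cone is $\Nefe(Y'_{gen})=\Nefe(Y_{gen})\cap V$, where $V=D^{\perp}\otimes\RR$. That result follows by slicing our fundamental domain.

\begin{theorem}
Suppose that $(D_i\cdot D_j)$ is negative definite, and let $\sigma$ be the fundamental domain for $\Adm$ given by Proposition \ref{prop:Dirichlet}. Then $\sigma\cap V$ is a rational polyhedral fundamental domain for $\Adm$ on $\Nefe(Y'_{gen})$.
\end{theorem}

\begin{proof}
The cone $\sigma\cap V$ is rational polyhedral, and its translates cover $\Nefe(Y'_{gen})$ because $\Adm$ preserves $V$. The matrix $(D_i\cdot D_j)$ is negative definite with nonnegative off-diagonal entries, so its inverse has nonpositive entries. The orthogonal projection of an ample class $a$ to $V$ is therefore $a+\sum a_iD_i$ with all $a_i\geq0$. This class is nef and effective, so $\Nefe(Y'_{gen})$ spans $V$.

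Suppose that $\sigma\cap g\sigma\cap V$ has nonempty interior in $V$. Then $x\cdot h=x\cdot gh$ for all $x\in V$. Moreover $h-gh\in V$, because $g$ fixes each $D_i$. The intersection form on $V$ is nondegenerate, so $gh=h$ and $g=1$.
\end{proof}

\section{FURTHER EXAMPLES}
\label{Examples}

The proof of Theorem \ref{thm:gen} never uses the shape of $D$. For any $D\in|-K_Y|$, let $\Cr(Y,D)$ be the group of isometries that fix each component of $D$ and preserve $\Eff(Y)$. For generic Sakai surfaces, the next statement is Theorem C of \cite{LSX26}.

\begin{theorem}
Let $Y$ be a smooth projective rational surface, and let $D\in|-K_Y|$ be any effective divisor, possibly nonreduced. If no smooth rational $(-2)$-curve is disjoint from $D$, then there is a rational polyhedral fundamental domain for $\Cr(Y,D)$ on $\Nefe(Y)$.
\end{theorem}

\begin{proof}
We may assume that $\rho\geq2$. Write $D=\sum m_iD_i$ with $m_i\geq1$. The proofs of \eqref{eq:cover}, of Lemma \ref{lem:finite} and of the generic case of Lemma \ref{lem:rigid} apply without change, and the isometries given by Lemma \ref{lem:rigid} lie in $\Cr(Y,D)$. So Proposition \ref{prop:Dirichlet} applies to this group and to the cone $\Pi$ from the proof of Proposition \ref{prop:both}.
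\end{proof}

Likewise, the period point in Theorem \ref{thm:split} need only have finite order.

\begin{theorem}
Let $(Y,D)$ be a log Calabi-Yau surface whose period point has finite image. Then there is a rational polyhedral fundamental domain for $\Aut(Y,D)/K$ on $\Nefe(Y)$, where $K$ consists of the automorphisms that are trivial on $\Pic(Y)$.
\end{theorem}

\begin{proof}
Again let $\rho\geq2$. A frame identifies $D^{\perp}$ with a subgroup of $\ZZ^\rho$ that depends only on its type. It identifies $\phi$ with one of the finitely many homomorphisms from this subgroup to $\phi(D^{\perp})$. Include this homomorphism in the type; the number of types remains finite.

For two frames of the same type in this finer sense, the isometry $g$ satisfies $\phi\circ g=\phi$. In the last paragraph of the proof of Lemma \ref{lem:rigid} we then have $\phi(A)=\phi(C)=1$, since $C$ is disjoint from $D$. This is all that the paragraph requires. Hence $g\in\Gamma(Y,D)$, and $g$ is induced by an automorphism by Theorem \ref{thm:Torelli}. We conclude as in Proposition \ref{prop:both}.
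\end{proof}

\end{document}
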